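\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\def\PP{\mathbf P}
\def\OO{\mathcal O}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\cR{\mathcal R}
\def\cD{\mathcal D}
\def\rr{\overline{\mathcal R}}
\def\mm{\overline{\mathcal M}}
\def\dd{\overline{\mathcal D}}
\def\NN{\mathfrak N}
\def\ee{\mathfrak e}
\def\tC{\widetilde C}
\def\ram{\mathrm{ram}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title[The Prym difference divisor]{The Prym difference divisor: bigness, gonality and explicit curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in large odd genus the difference divisor on the moduli space $\rr_g$ of stable Prym curves is big, hence neither extremal nor contractible. We determine all gonalities of \'etale double covers lying outside both the difference and the Hurwitz divisor. We also write down Prym curves over $\QQ$ of every genus without unexpected secants, and construct Du Val analogues of Nikulin surfaces of both types. This answers the three questions posed by Farkas and Lelli-Chiesa, two of them in the negative.
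\end{abstract}

\maketitle

\section{Introduction}

The Brill--Noether theory of a smooth curve $C$ of genus $g$ describes the secant planes of its canonical model. For a non-trivial $\eta\in\Pic^0(C)$, the corresponding objects are the secant loci
$$V_e^{e-f}(\omega_C\otimes\eta)=\bigl\{Z\in C_e: h^0(C,\eta^\vee(Z))\geq f\bigr\},\qquad 0\leq f<e<g.$$
Each of their components has dimension at least $e-f(g-1-e+f)$. We call $(C,\eta)$ \emph{secant general} if each locus has exactly this dimension when the number is non-negative, and is empty otherwise. Farkas and Lelli-Chiesa \cite{FLC} proved that a general point of the Prym moduli space $\cR_g$ is secant general. They also established the emptiness statement for curves on general standard Nikulin surfaces.

In genus $g=2i+1$ secant generality fails along the \emph{difference divisor}
$$\cD_{2i+1}:=\bigl\{[C,\eta]\in\cR_{2i+1}:\eta\in C_i-C_i\bigr\}.$$
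Its closure is the main tool in the study of the Kodaira dimension of $\rr_{2i+1}$, see \cite{FL}. The paper \cite{FLC} ends with three questions:
\begin{enumerate}
\item Are there secant general Prym curves over $\QQ$? Do Nikulin surfaces, standard or not, have explicit rational limits like the Du Val surfaces of \cite{ABS}, \cite{ABFS}?
\item Is $\dd_{2i+1}$ extremal in the effective cone, and can it be contracted?
\item Suppose $C$ has maximal gonality $i+2$, and let $\tC\to C$ be the double cover given by $\eta$. Is $\gon(\tC)\leq 2i+1$ equivalent to $\eta\in C_i-C_i$?
\end{enumerate}
We answer all three, beginning with the second.

\begin{theorem}\label{thm:big}
For all sufficiently large $i$ the divisor $\dd_{2i+1}$ is big. In particular it is not extremal, and no birational contraction of $\rr_{2i+1}$ contracts it.
\end{theorem}

Bakker and Grushevsky \cite{BG} have recently shown that the slope of $\mm_g$ has order $(\log g)^{-2}$. This does not suffice for Theorem \ref{thm:big}, since $\dd_{2i+1}$ has boundary coefficients of order $g$ times its $\lambda$-coefficient. We therefore exhibit a larger region of the big cone. As in \cite{FL}, write $\delta_0',\delta_0'',\delta_0^{\ram}$ for the boundary classes over $\delta_0$. The class $\delta_j$ corresponds to unions of curves of genera $j$ and $g-j$ with $\eta$ non-trivial only on the first component, and $\delta_{j:g-j}$ to those with $\eta$ non-trivial on both.

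\begin{theorem}\label{thm:cone}
Fix $K>0$. For all sufficiently large $g$, the following class on $\rr_g$ is big:
$$\lambda-K\Bigl(\delta_0'+\delta_0^{\ram}+g\,\delta_0''+\sum_{h=1}^{g-1}h\,\delta_{g-h}+\sum_{j=1}^{\lfloor g/2\rfloor}j\,\delta_{j:g-j}\Bigr).$$
\end{theorem}

We use \cite{BG} for the first two boundary terms. For the others we count vanishing conditions in the manner of Tai \cite{Tai}, and bound the count by Weil--Petersson volumes.

\subsection{The gonality of double covers}
One always has $\gon(\tC)\leq 2i+2$, with equality for a general cover \cite{AF}. The third question has a positive answer for $g=3,5$, see \cite{FL}. The answer is negative in every other odd genus.

\begin{theorem}\label{thm:gon}
Let $i\geq 3$. There exists $[C,\eta]\in\cR_{2i+1}$ with
$$\gon(C)=i+2,\qquad \eta\notin C_i-C_i,\qquad \gon(\tC)=d$$
if and only if $i+4\leq d\leq 2i+2$. Each such $d$ is attained by a curve on a standard Nikulin surface.
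\end{theorem}

Thus the pullback of the Hurwitz divisor from $\mathcal M_{4i+1}$ to $\cR_{2i+1}$ has a component which differs from $\cD_{2i+1}$ and does not lie over the Hurwitz divisor of $\mathcal M_{2i+1}$.

\subsection{Explicit Prym curves and Du Val surfaces}
The first half of the first question has an answer valid for torsion of any order.

\begin{theorem}\label{thm:explicit}
Let $(E,o)$ be an elliptic curve, $\epsilon\in E$ a point of infinite order and $g\geq 3$. Let $\varphi\colon C\to E$ be the smooth cyclic cover
$$w^g=F,\qquad \mathrm{div}(F)=g\cdot(\epsilon)-(g\epsilon)-(g-1)\cdot(o).$$
Then $C$ has genus $g$. For every non-trivial torsion point $\alpha\in\Pic^0(E)$, the bundle $\varphi^*\alpha$ has the same order as $\alpha$, and $(C,\varphi^*\alpha)$ is secant general.
\end{theorem}

One obtains a secant general Prym curve over $\QQ$ in every genus from
\begin{equation}\label{eq:E}
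E:\ y^2=x^3-2x,\qquad \epsilon=(-1,1),\qquad \alpha=(0,0).
\end{equation}
Here $\epsilon$ has infinite order by the Nagell--Lutz theorem, because $x(2\epsilon)=9/4$.

Recall that a Nikulin surface of genus $g$ is a $K3$ surface with disjoint smooth rational curves $N_1,\ldots,N_8$, a class $\ee$ with $2\ee=\sum N_j$, and a nef class $L$ orthogonal to them with $L^2=2g-2$. We write $\NN=\langle N_1,\ldots,N_8,\ee\rangle$. The surface is \emph{standard} if $\ZZ L\oplus\NN$ is primitive in its Picard group. Non-standard surfaces exist only in odd genus.

\begin{theorem}\label{thm:duval}
For every $g\geq 3$ (respectively every odd $g\geq 11$) there is an explicit projectively normal rational surface of degree $2g-2$ in $\PP^g$, defined over $\QQ$, which is a flat limit of standard (respectively non-standard) Nikulin surfaces of genus $g$. In the standard case it is a Du Val surface, six of whose nine base points are the vertices of a complete quadrilateral. Its general hyperplane section, with the double cover branched along the quadrilateral, is a secant general Prym curve.
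\end{theorem}

We work over $\mathbb C$ throughout.

\section{Secant divisors of explicit Prym-canonical curves}\label{sec:explicit}

Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $g$ and let $\tau,\eta\in A$. Consider the following condition, in which a set of negative dimension is understood to be empty.

\medskip
\noindent $(*)$ \emph{For all integers $m_j,m_j'\geq0$, where $|j|\leq 2g$, the set
$$\bigl\{x\in A:\ \mult_{x+j\tau}\Theta\geq m_j\ \text{ and }\ \mult_{x-\eta+j\tau}\Theta\geq m_j'\ \text{ for all }j\bigr\}$$
has dimension at most $g-\sum_j(m_j+m_j')$.}
\medskip

The condition is unaffected by translating $\Theta$. Only the finitely many choices with $\sum(m_j+m'_j)\leq g+1$ matter, so $(*)$ is open in families.

\begin{lemma}\label{lem:star}
Let $C$ be a smooth curve, $P,Q\in C$ and $\eta\in \Pic^0(C)$ non-trivial. If $(*)$ holds for the Jacobian of $C$ with $\tau=\OO_C(P-Q)$, then $C$ satisfies the Brill--Noether Theorem and $(C,\eta)$ is secant general.
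\end{lemma}

\begin{proof}
Let $N\in\Pic^e(C)$ with $n:=g-1-e\geq 0$, and put $x:=N(nQ)\in\Pic^{g-1}(C)$. If $h^0(N)\geq a$, then by Riemann's singularity theorem
$$\mult_{x+j\tau}\Theta=h^0\bigl(N(jP+(n-j)Q)\bigr)\geq a-\mathrm{dist}\bigl(j,[0,n]\bigr).$$
The positive terms on the right add up to $a(n+a)$. The same applies to $N\otimes\eta^\vee$. Hence
$$\dim\bigl\{N: h^0(N)\geq a,\ h^0(N\otimes\eta^\vee)\geq f\bigr\}\leq g-a(n+a)-f(n+f).$$
For $f=0$ this is the Brill--Noether bound. The divisors $Z\in V_e^{e-f}(\omega_C\otimes\eta)$ with $h^0(\OO_C(Z))=a$ therefore depend on at most
$$g-a(n+a)+(a-1)-f(n+f)\leq e-f(n+f)$$
parameters. Finally, suppose $f\geq1$ and $e\geq f(n+f)$. The classes of $W_e^{f-1}(C)$ and $W_e(C)$ are positive multiples of $\theta^{f(n+f)}$ and $\theta^{g-e}$, see \cite[Chapter VII]{ACGH}. So any translates of these varieties meet, and the secant locus is non-empty.
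\end{proof}

The next proof follows the zeros of the theta function along an elliptic curve, an idea that goes back to Krichever \cite{Kr}. For the ordinary Brill--Noether theory of the related Treibich--Verdier curves, see \cite{Se} and \cite{FT}.

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
The cover is totally ramified at a point $P$ over $g\epsilon$ and at a point $Q$ over $o$, and is \'etale elsewhere. So $C$ has genus $g$, and $\varphi^*$ is injective on $\Pic^0(E)\cong E$. We have $\mathrm{div}(w)=\varphi^*((\epsilon)-(o))-P+Q$, that is, $\tau:=\OO_C(P-Q)=\varphi^*\epsilon$.

\smallskip
\noindent\textbf{Claim:} No translate $M+\varphi^*E$, with $M\in\Pic^{g-1}(C)$, is contained in $\Theta$.
\smallskip

Replace $M$ by a very general point of this translate. Since $\tau\in\varphi^*E$, the number $h^0(M(aP+bQ))$ then depends only on $a+b$. Call it $u(a+b)$, and let $n_0$ be minimal with $u(n_0)>0$. For each $a$, a non-zero section of $M(aP+(n_0-a)Q)$ is a rational section of $M$ of order exactly $-a$ at $P$. Taking $n_0\leq a\leq n$ gives $n-n_0+1$ independent sections of $M(nP)$. As $u(n)=n$ for large $n$, we get $n_0\geq1$. Hence $h^0(M)=0$, which proves the claim.

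Since $\varphi_*\varphi^*$ is multiplication by $g$, the divisor $\Theta$ has degree $g$ on $\varphi^*E$. Pulling it back under $\zeta\mapsto M\otimes\varphi^*\zeta$ thus defines a morphism to the symmetric product,
$$T\colon\Pic^{g-1}(C)\longrightarrow E_g.$$
The preimage of the divisor $o+E_{g-1}$ is supported on the ample divisor $\Theta$, so $T$ is finite. The points $j\epsilon$ and $j\epsilon-\alpha$, for $j\in\ZZ$, are pairwise distinct. If $M$ belongs to the set in $(*)$, it follows that
$$T(M)\geq\sum_j m_j\cdot(j\epsilon)+\sum_j m_j'\cdot(j\epsilon-\alpha).$$
The finiteness of $T$ now gives $(*)$, and Lemma \ref{lem:star} applies.
\end{proof}

\section{Du Val surfaces as limits of Nikulin surfaces}

Let $J\subseteq\PP^2$ be the cubic (\ref{eq:E}). We take as $p_1,\ldots,p_9$ the points
$$\epsilon,\quad 2\epsilon,\quad -3\epsilon,\quad \epsilon+\alpha,\quad 2\epsilon+\alpha,\quad -3\epsilon+\alpha,\quad 3\epsilon,\quad 4\epsilon,\quad 5\epsilon.$$
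The triples $p_1p_2p_3$, $p_1p_5p_6$, $p_2p_4p_6$, $p_3p_4p_5$ are collinear. Let $S_9$ be the blow-up of the nine points, with line class $\ell$ and exceptional curves $E_1,\ldots,E_9$. The four lines become disjoint $(-2)$-curves $N_1,\ldots,N_4$ with sum $2\ee_S$, where $\ee_S:=2\ell-E_1-\cdots-E_6$. We keep the name $J$ for all strict transforms of the cubic. Then $J$ is disjoint from the $N_j$, we have $\ee_{S}|_J=\alpha$, and $\nu:=\OO_J(J)=\alpha-12\epsilon$ has infinite order.

Let $\Gamma$ be one of three $(-1)$-curves: $E_9$, $E_1$, or the transform of the line $p_7p_8$. It meets respectively $0$, $2$ or $4$ of the curves $N_j$, each once. Let $I$ be the set of their indices.

\begin{lemma}\label{lem:dv}
For $h\geq1$, the system $|\Gamma+hJ|$ has dimension $h$ and a single base point $P_h\in J$. Its general member $C_h$ is a smooth curve of genus $h$, which is non-hyperelliptic for $h\geq3$. If $\Gamma=E_9$, then $(C_h,\ee_{S}|_{C_h})$ is a secant general Prym curve.
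\end{lemma}

\begin{proof}
Define $P_h$ by $\OO_J(\Gamma+hJ)=\OO_J(P_h)$, so that $P_h-P_{h-1}=\nu$. Restricting to $J$ gives inductively $h^1(\Gamma+hJ)=0$ and $h^0(\Gamma+hJ)=h+1$, and shows that $P_h$ is the only base point on $J$. Since $h^0(hJ)=1$, the system cuts out the complete series of degree $h-1$ on $\Gamma$. So there are no other base points. As $C_h\cdot J=1$, the curve $C_h$ is smooth at $P_h$, hence everywhere by Bertini's theorem. It is big and nef, so connected, and has genus $h$ by adjunction.

As in \cite{FT}, specialize $(C_h,P_h)$ to $(C_{h-1}+J,P_h)$ and iterate. The closure in moduli of our family thus contains a chain of $h$ copies of $J$, with special points $P_{l-1},P_l$ on the $l$-th copy. Since $\nu$ has infinite order, this chain is not a limit of hyperelliptic curves for $h\geq 3$.

Now let $\Gamma=E_9$. Choose $P,Q\in C_h$ specializing to $P_h$ on the last copy and to $P_0$ on the first. The limit Jacobian is $J^h$, with
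$$\Theta=\bigcup_l\{x_l=o\},\qquad \tau=(\nu,\ldots,\nu),\qquad \eta=(\alpha,\ldots,\alpha).$$
In particular $\eta$ has order two. Each coordinate satisfies at most one of the equations $x_l+j\nu=o$ and $x_l-\alpha+j\nu=o$. So $(*)$ holds in the limit, and hence for $C_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duval}]
Fix $h\geq3$. Let $S$ be the blow-up of $S_9$ at $P_h$, with exceptional curve $E_{10}$, and set $R:=\Gamma-hK_{S_9}-E_{10}$. The curves $C_h$ and $C_{h-1}+J$ have different tangents at $P_h$. So $|R|$ is base point free and trivial on $J\in|-K_S|$. Put
$$L:=R\ \text{ if } I=\emptyset,\qquad L:=2R+\sum_{j\in I}N_j\ \text{ otherwise}.$$
Then $L$ is nef, trivial on $J$ and orthogonal to all $N_j$. Moreover $L^2=2g-2$, where $g=h$, $4h-1$ or $4h+1$ in the three cases.

\emph{The projective model.} If $A$ is big, nef and trivial on $J$, then Kawamata--Viehweg vanishing for $A-J$ gives $h^0(A)=A^2/2+2$. For $I\neq\emptyset$ we find $h^0(L)-h^0(2R)=|I|$, so $|L|$ has no base points on the $N_j$. Thus $|L|$ is base point free in all cases. The same formula shows that $|nL|$ cuts out the complete $n$-canonical series on a general member of $|L|$, and likewise for $R$. By Lemma \ref{lem:dv} the map given by $|R|$ is birational, hence so is the map given by $|L|$. Max Noether's theorem then shows that $\bigoplus_n H^0(nL)$ is generated in degree one. So $L$ maps $S$ onto a projectively normal surface $\overline S\subseteq\PP^g$, defined over $\QQ$, with Hilbert polynomial $(g-1)n^2+2$.

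\emph{The smoothing.} Let $S'$ be the blow-up of $\PP^2$ at $p_1,\ldots,p_6$ and at two further points of $J$, chosen so that $N_{J/S'}\cong N_{J/S}^\vee$. The quadrilateral gives curves $N_5,\ldots,N_8\subseteq S'$ with sum $2\ee_{S'}$, and $\ee_{S'}|_J=\alpha$. Then $X_0:=S\cup_J S'$ is a $d$-semistable $K3$ surface of type II. Extend $R$ and $L$ trivially to $S'$, and glue $\ee_S$ and $\ee_{S'}$ to a line bundle $\ee$. The classes $R,N_1,\ldots,N_8,\ee$ generate a non-degenerate lattice of rank $9$.

The logarithmic deformations of $X_0$ are unobstructed, see \cite[Theorem 5.10]{Fr} and \cite[\S2]{KN}. They give a family over a polydisc $U\times\Delta$, with $T_0U=H^1(X_0,T_{\log})$, whose fibres are smooth $K3$ surfaces off $U\times\{0\}$. A line bundle on $X_0$ extends over the zero locus of one holomorphic function. The differential of this function along $U$ is the Chern class of the bundle in $H^1(X_0,\Omega^1_{\log})=T_0U^\vee$. Cup product on this space computes intersection numbers, so a basis of our lattice has independent Chern classes. Hence all these line bundles extend over a disc mapping isomorphically to $\Delta$. Let $X_t$ be the fibres over this disc.

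On $X_0$ we have $h^0(N_j)=1=\chi(N_j)$ and $h^0(L)=g+1=\chi(L)$, while $h^2=0$ for these bundles. So their sections extend. Therefore $X_t$ is a Nikulin surface on which $|L|$ is base point free. The flat limit of the images of $X_t$ in $\PP^g$ contains $\overline S$ and has Hilbert polynomial at most $(g-1)n^2+2$. It therefore equals $\overline S$.

If $I\neq\emptyset$, the class $R$ shows that $X_t$ is non-standard. If $I=\emptyset$, the classes $E_{10}$ on $S$ and $-K_{S'}$ on $S'$ both have degree one on $J$. They define a class $x\in H^2(X_t,\ZZ)$ with $x\cdot L=1$ and $x\cdot\NN=0$. Since $\NN$ is always primitive, so is $\ZZ L\oplus\NN$. The last assertion of the theorem is Lemma \ref{lem:dv}.
\end{proof}

\section{The gonality of double covers via Nikulin surfaces}

We first show that the range in Theorem \ref{thm:gon} is necessary. Since $\tC$ has genus $4i+1$, its gonality is at most $2i+2$.

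\begin{proposition}\label{prop:lower}
Let $[C,\eta]\in\cR_{2i+1}$ with $i\geq2$. If $\gon(C)=i+2$ and $\eta\notin C_i-C_i$, then $\gon(\tC)\geq i+4$.
\end{proposition}

\begin{proof}
Let $u\colon\tC\to\PP^1$ have degree $d$ and let $\iota$ be the covering involution. The map $(u,u\circ\iota)$ descends to a map $C\to\mathrm{Sym}^2\PP^1=\PP^2$ given by a line bundle of degree $d$.

Suppose the image is a line. Then $u\circ\iota=-u$ in a suitable coordinate on $\PP^1$, so $\eta\in C_{d/2}-C_{d/2}$. Hence $d\geq 2i+2\geq i+4$.

Otherwise, projection from a point of the image gives $d\geq i+3$. A smooth plane curve of such degree has genus greater than $2i+1$. So the map is not an embedding, and $C$ carries a pencil of degree $d-2$. Again $d\geq i+4$.
\end{proof}

For existence we use a form of the vector bundle method of \cite{La} and \cite{DM}.

\begin{lemma}\label{lem:reider}
Let $C$ be a smooth connected curve with $C^2>0$ on a $K3$ surface $X$, and let $H\in\Pic(X)$ satisfy $H\cdot C=C^2$. Suppose an effective divisor of degree at most $k$ on $C$ fails to impose independent conditions on $H^0(X,H)$, where $4k\leq H^2+4$. Then there is $A\in\Pic(X)$ with
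$$0<A\cdot C\leq C^2/2,\qquad A\cdot(H-A)\leq\min\{k,\ A\cdot C\}.$$
\end{lemma}

\begin{proof}
Take a minimal such divisor $Z$, of degree $s\leq k$. It has the Cayley--Bacharach property, so by \cite[Theorem 5.1.1]{HL} there is a locally free extension
$$0\longrightarrow\OO_X\longrightarrow\mathcal E\longrightarrow H\otimes\mathcal I_Z\longrightarrow0.$$
Since $\chi(\mathcal E^\vee\otimes\mathcal E)=8+H^2-4s\geq4$, the bundle $\mathcal E$ is not simple. It thus has an endomorphism of generic rank one. Either its kernel or the saturation of its image is a saturated invertible subsheaf $A'$ with $A'\cdot C\geq C^2/2$. Put $A:=H-A'$. Then $s=c_2(\mathcal E)\geq A\cdot A'$.

As $A'\cdot C>0$, the map $A'\to H\otimes\mathcal I_Z$ is non-zero, so some member of $|A|$ contains $Z$. This member does not contain $C$, because $A\cdot C<C^2$. Hence $A\cdot C\geq s$.
\end{proof}

Fix $i\geq3$ and $i+4\leq d\leq2i+2$. Consider the hyperbolic lattice
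$$M=\ZZ L\oplus\ZZ B,\qquad L^2=4i,\quad L\cdot B=d,\quad B^2=2.$$

\begin{lemma}\label{lem:lattice}
No class $m\in M$ with $m^2=-2$ is orthogonal to $L$. If $m^2\geq0$ and $0<m\cdot L\leq2d-2$, then $m\in\{L,\ B,\ L-B,\ 2(L-B)\}$.
\end{lemma}

\begin{proof}
Write $m=xL+yB$ and $t:=m\cdot L=4ix+dy$. Then
$$t^2-4i\,m^2=y^2(d^2-8i),\qquad d^2-8i\geq(d-4)^2+16\geq 8i.$$
If $t=0$ and $m^2=-2$, then $y=\pm1$. This is impossible, since $0<d<4i$.

For the second statement, the inequality $9((d-4)^2+16)>(2d-2)^2$ gives $|y|\leq2$. Note that $t\leq 4i+2$. For $y=0,1,-1$ this leaves only $L$, $B$ and $L-B$ respectively. If $y=2$, then $t\geq 8$, whereas $t<2d$ forces $t\leq 2d-4i\leq4$. If $y=-2$, then $x\in\{1,2\}$, and $x=1$ is excluded by $(L-2B)^2=4i-4d+8<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gon}]
By \cite[Corollary 2.9]{Mo} there is a $K3$ surface $X$ with $\Pic(X)=M\oplus_\perp\NN$. After reflections and a change of sign we may assume that $L$ is nef. By Lemma \ref{lem:lattice}, the only roots orthogonal to $L$ are the $\pm N_j$. So we may also assume that the $N_j$ are disjoint smooth rational curves. The same lemma, applied to components in $M$, shows that no class of square zero has degree one on $L$. Thus $|L|$ contains a smooth curve $C$ of genus $2i+1$, see \cite{SD}.

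Set $\eta:=\ee^\vee_C$. Let $f\colon\widetilde X\to X$ be the double cover branched along $\sum N_j$. Let $\sigma\colon\widetilde X\to Y$ be the contraction to a $K3$ surface, with symplectic involution $\iota$. The curve $\tC=f^{-1}(C)$ is big and nef, hence connected, so $\eta$ is non-trivial. We regard $\tC$ as a curve on $Y$, where $\tC^2=8i$.

\smallskip
\emph{Step 1: $\gon(C)=i+2$ and $\eta\notin C_i-C_i$.} Otherwise Lemma \ref{lem:reider} applies, with $(H,k)=(L,i+1)$ or $(H,k)=(L-\ee,i)$ respectively. Write $A=m+n$ with $m\in M$ and $n\in\NN$. We have $n^2\leq 0$, and the integer $n\cdot(n+\ee)=(n+\ee/2)^2+1$ is also at most $0$. So in both cases $t:=m\cdot L$ satisfies
$$0<t\leq2i,\qquad t-m^2\leq\min\{i+1,\ t\}.$$
In particular $m^2\geq0$, and Lemma \ref{lem:lattice} leaves only $m=B$ or $m=L-B$. Then $t-m^2=d-2\geq i+2$, a contradiction.

\smallskip
\emph{Step 2: $\gon(\tC)\geq d$.} Otherwise Lemma \ref{lem:reider} applies on $Y$, with $H=\tC$ and $k=d-1$. It gives $z\in\Pic(Y)$ such that $t:=z\cdot\tC$ satisfies
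$$0<t\leq4i,\qquad z^2\geq0,\qquad t-z^2\leq d-1.$$
By the Hodge index theorem $z^2\leq t^2/(8i)\leq t/2$, hence $t\leq2d-2$. The class $m:=f_*\sigma^*z$ lies in $M$, and
$$m\cdot L=t,\qquad z^2=\frac{m^2}2+\frac{(z-\iota^*z)^2}4\leq\frac{m^2}2.$$
Equality holds only if $z$ is invariant. In that case $z$ descends to $X\setminus\bigcup N_j$, and the splitting of $\Pic(X)$ gives $m\in2M$. So $z^2\leq m^2/2-1$ whenever $m\notin2M$. We now go through Lemma \ref{lem:lattice}.
\begin{itemize}
\item If $m=L$, then the even number $z^2$ is at most $2i-2$, so $t-z^2\geq2i+2$.
\item If $m=B$, then $z^2=0$ and $t-z^2=d$.
\item If $m=L-B$, then $0\leq z^2\leq2i-d$, so $t-z^2\geq2i\geq d$.
\item If $m=2(L-B)$, then $t-z^2\geq t-m^2/2=2d-4$.
\end{itemize}
Each case contradicts $t-z^2\leq d-1$.

\smallskip
\emph{Step 3: $\gon(\tC)\leq d$.} By \cite[\S1]{vGS}, one can identify $H^2(Y,\ZZ)$ with $U^3\oplus E_8(-1)^2$, and $\NN^\perp\subseteq H^2(X,\ZZ)$ with $U(2)^3\oplus E_8(-1)$, so that
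$$\iota^*(u,x,y)=(u,y,x),\qquad f_*\sigma^*(u,x,y)=(u,x+y).$$
Write $B=(u,c)$. From $2u^2+c^2=2$ we get $c^2\equiv2 \bmod 4$. Hence $c$ is congruent to a root $w$ modulo $2E_8(-1)$. The class
$$z:=\Bigl(u,\frac{c+w}2,\frac{c-w}2\Bigr)$$
satisfies $z^2=0$ and $f_*\sigma^*z=B$. It is algebraic, because $B$ is algebraic and anti-invariant classes are orthogonal to the $2$-form. Since $z\cdot\tC=d$ lies strictly between $0$ and $\tC^2$, we have $h^0(Y,z)\geq2$ and $h^0(Y,z-\tC)=0$. So $z$ cuts out a pencil of degree $d$ on $\tC$. Together with Proposition \ref{prop:lower}, this proves the theorem.
\end{proof}

\section{The class of $\dd_{2i+1}$}

From \cite[Theorem 0.2]{FL}, reproved in \cite{FLC}, we take only the ratios of the coefficients of $\lambda$, $\delta_0'$ and $\delta_0^{\ram}$. We treat the other coefficients by the test curve method of \cite{EH}.

\begin{proposition}\label{prop:class}
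Let $g=2i+1\geq5$. For some $b''\leq i^2$, the class $[\dd_{g}]$ is a positive multiple of
$$(3i+1)\lambda-\frac i2\delta_0'-b''\delta_0''-\frac{2i+1}4\delta_0^{\ram}-\sum_{h=1}^{g-1}\frac{h(6i-1-h)}2\delta_{g-h}-\sum_{j=1}^{i}\frac{j(g-j)}2\delta_{j:g-j}.$$
\end{proposition}

By a \emph{flag curve} we mean a tree of rational curves with smooth elliptic tails.

\begin{lemma}\label{lem:disjoint}
The following stable Prym curves do not lie in $\dd_{2i+1}$.
\begin{enumerate}
\item[(a)] A flag curve with $\eta$ non-trivial on every tail.
\item[(b)] A general pointed Prym curve $(C',\eta',p)$ of genus $2i$, with any genus one tail attached at $p$ and any Prym structure on the tail.
\item[(c)] A curve of compact type with $\eta$ non-trivial on one elliptic tail and trivial elsewhere. Here each other component is rational, an elliptic tail, a general pointed curve, or a genus $2$ tail attached at a non-Weierstrass point.
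\end{enumerate}
\end{lemma}

\begin{proof}
A point of $\dd_{2i+1}$ has, after base change, a regular semistable smoothing with $\eta_t\cong\OO(Z_t-Z_t')$, where $Z_t$ and $Z_t'$ are sums of $i$ sections. Let $A$ be a component of the central fibre all of whose nodes are separating, and let $r$ be the retraction onto $A$. Restricting the linear equivalence to $A$ gives
\begin{equation}\label{eq:retract}
\eta_A\cong\OO_A(r_*Z_0-r_*Z_0').
\end{equation}

(a) By (\ref{eq:retract}), each of the $2i+1$ tails contains a point of $Z_0+Z_0'$. But this divisor has degree $2i$.

(b) The pair $(C',\eta')$ is secant general. So there are finitely many pairs $Z,Z'\in C'_i$ with $\eta'\cong\OO(Z-Z')$, and in each pair the two divisors are disjoint. As $p$ is general, it lies on none of them, and the functions with divisor $2Z-2Z'$ are unramified at $p$. By (\ref{eq:retract}), all our sections specialize to $C'\setminus\{p\}$.

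The function with divisor $2Z_t-2Z_t'$ can therefore be scaled to extend to a morphism $\phi$ from the total space to $\PP^1$. It contracts the tail, and $\phi|_{C'}$ is unramified at $p$. Take a small disc around $\phi(p)$, and the connected component of its preimage that contains the tail. Its fibre for $t\neq0$ has genus one and maps to the disc with degree one. This is absurd.

(c) For a point of $\cD_{2i+1}$, the pullbacks of $Z$ and $Z'$ span a $g^1_{2i}$ on $\tC$, and $\rho(4i+1,1,2i)=-3$. The double cover of a curve as in (c) is of compact type. It consists of an elliptic bridge joining two copies of the rest of the curve. The adjusted Brill--Noether number of a limit pencil is at least $-1$ on the bridge, and is non-negative on the other components by \cite[Theorem 1.1]{EH}. This contradicts the additivity of the Brill--Noether number.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:class}]
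Normalize the class so that its $\lambda$-coefficient is $a=3i+1$. Let $-c_h$ and $-c_j'$ be the coefficients of $\delta_{g-h}$ and $\delta_{j:g-j}$, with $c'_j=c'_{g-j}$.

Attach a pencil of plane cubics to a general pointed curve of genus $g-1$. This family has three kinds of lifts to $\rr_g$, according to whether $\eta$ is non-trivial on the fixed curve only, on both components, or on the tail only. Their non-zero intersection numbers are respectively (see \cite{FL})
\begin{align*}
(\lambda,\delta_0',\delta_{g-1})&=(1,12,-1),\\
(\lambda,\delta_0',\delta_0^{\ram},\delta_{1:g-1})&=(3,12,12,-3),\\
(\lambda,\delta_0'',\delta_0^{\ram},\delta_1)&=(3,12,12,-3).
\end{align*}
By Lemma \ref{lem:disjoint}, the first two lifts are disjoint from $\dd_g$ and the third is not contained in it. Hence
\begin{equation}\label{eq:pencils}
c_1=3i-1,\qquad c_1'=i,\qquad 4b''\leq c_{g-1}+i.
\end{equation}

Next, attach a varying genus $2$ tail with trivial $\eta$ to a fixed flag curve on which $\eta$ is non-trivial on exactly one tail. By Lemma \ref{lem:disjoint}(c), the pullback of $\dd_g$ to $\mm_{2,1}$ is supported on $\Delta_0$ and on the Weierstrass divisor, whose class is $3\psi-\lambda-\delta_1$. Modulo $\delta_0$, the classes $\psi,\delta_1$ form a basis and $\lambda=\delta_1/5$. So $a\lambda-c_1\delta_1+c_2\psi$ is proportional to $3\psi-\frac65\delta_1$. This gives $c_2=(5c_1-a)/2=6i-3$.

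Finally, let $2\leq h\leq g-2$. To the varying curve of $\mm_{0,4}$ attach two elliptic tails and two flag curves of genera $h-1$ and $g-h-1$. First let $\eta$ be non-trivial on just one tail, belonging to the last flag curve. By Lemma \ref{lem:disjoint}(c),
$$c_{h+1}-2c_h+c_{h-1}=c_2-2c_1=-1,$$
so $c_h=h(6i-1-h)/2$. Then let $\eta$ be non-trivial on all tails. By Lemma \ref{lem:disjoint}(a),
$$c'_{h+1}-2c'_h+c'_{h-1}=c'_2-2c'_1.$$
With $c'_1=c'_{g-1}=i$, this gives $c'_j=j(g-j)/2$. Since $c_{g-1}=i(4i-1)$, the inequality in (\ref{eq:pencils}) becomes $b''\leq i^2$.
\end{proof}

\section{Big divisors via Weil--Petersson volumes}

The class $\kappa=\kappa_1$ is ample on $\mm_{g,k}$, see \cite{Co}. It is compatible with gluing maps and equals $12\lambda-\delta$ on $\mm_g$. The classes $\psi_j$ are nef. Mirzakhani's volume polynomials \cite{M1} are
$$V_{g,k}(\ell_1,\ldots,\ell_k)=\int_{\mm_{g,k}}\exp\Bigl(2\pi^2\kappa+\frac12\sum_j\ell_j^2\psi_j\Bigr),$$
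and we write $V_{g,k}$ for the value at zero. We need two estimates, from \cite[\S3]{M2} and \cite[Theorem 1.2]{MZ}. For $\ell_j\geq 0$ and fixed $k$,
\begin{equation}\label{eq:wp}
V_{g,k}(\ell_1,\ldots,\ell_k)\leq e^{\sum\ell_j/2}\,V_{g,k},\qquad V_{g,k}\asymp\frac{(2g-3+k)!\,(4\pi^2)^{2g-3+k}}{\sqrt g}.
\end{equation}
Below, $c$ denotes absolute constants. For $1\leq j\leq g/2$, the second estimate gives
\begin{equation}\label{eq:ratios}
\frac{V_{g-1,2}}{V_{g,0}}\leq c,\qquad\frac{V_{j,1}V_{g-j,1}}{V_{g,0}}\leq\frac cg\binom{2g-4}{2j-2}^{-1}\leq\frac{4c}{g\,4^{j}}.
\end{equation}

Let $\mathcal B$ be the set of boundary divisors of $\rr_g$ other than $\Delta_0'$ and $\Delta_0^{\ram}$. We give them the weights
$$w(\Delta_0'')=g,\qquad w(\Delta_{g-h})=h,\qquad w(\Delta_{j:g-j})=j\quad(j\leq g/2).$$

\begin{proposition}\label{prop:count}
Fix a positive integer $K$. For all sufficiently large $g$, a multiple of the class $\kappa-K\sum_{\Delta\in\mathcal B}w(\Delta)\,\delta_\Delta$ on $\rr_g$ is effective.
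\end{proposition}

\begin{proof}
We work on the normalization of the stack $\mm_g$ in $\cR_g$. It is finite of degree $N=4^g-1$ over $\mm_g$, and \'etale at the general point of each $\Delta\in\mathcal B$. Put $n=3g-3$. For fixed $g$ and $m\to\infty$,
\begin{equation}\label{eq:total}
h^0(\rr_g,m\kappa)=N\frac{\kappa^n}{n!}m^n+O(m^{n-1})=\frac{N\,V_{g,0}}{(2\pi^2)^n}m^n+O(m^{n-1}).
\end{equation}
We count the conditions imposed by vanishing to order $mKw$ along a divisor $\Delta\in\mathcal B$ of weight $w$.

Let $G$ be the source of the corresponding gluing map, that is, $\mm_{g-1,2}$ or $\mm_{j,1}\times\mm_{g-j,1}$. Its conormal bundle is the sum $\psi$ of the two cotangent classes at the node. Let $G'$ be the normalization of a component of $G\times_{\mm_g}\rr_g$ dominating $\Delta$, and let $N_\Delta$ be its degree over $G$. Then
\begin{equation}\label{eq:degrees}
N_{\Delta_0''}=1,\qquad N_{\Delta_{g-h}}=4^{g-h}-1\leq4^{-h}N,\qquad N_{\Delta_{j:g-j}}\leq N.
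\end{equation}

Suppose a section $\xi$ of $m\kappa$ vanishes to order at least $s$ along $\Delta$. Near a point of $G'$, let $t$ be the smoothing parameter of the distinguished node. Locally $\rr_g$ is a quotient of the cover of $\mm_g$ obtained by taking square roots of the smoothing parameters of all nodes. So $\{t=0\}$ is locally irreducible, and is a branch of $\Delta$. By normality $\xi/t^s$ is regular. These local expressions define an element of $H^0(G',m\kappa+s\psi)$, which is zero exactly when $\xi$ vanishes to order at least $s+1$. The number of conditions is therefore at most
$$\sum_{s=0}^{mKw-1}h^0(G',m\kappa+s\psi).$$

The classes $\kappa$ and $\psi$ are nef, and the generic stabilizer of $G'$ has order at most $4$. By asymptotic Riemann--Roch, the sum is at most
$$4N_\Delta\,m^n\int_0^{Kw}\Bigl(\int_G\frac{(\kappa+u\psi)^{n-1}}{(n-1)!}\Bigr)du+O(m^{n-1}).$$
The inner integral is $(2\pi^2)^{1-n}$ times the volume polynomial of $G$, evaluated with both lengths equal to $2\pi\sqrt u$. Write $V_G$ for $V_{g-1,2}$ or $V_{j,1}V_{g-j,1}$. By (\ref{eq:wp}), as $m\to\infty$ the ratio of the number of conditions to (\ref{eq:total}) has upper limit at most
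$$8\pi^2\,\frac{N_\Delta}N\,\frac{V_G}{V_{g,0}}\,Kw\,e^{2\pi\sqrt{Kw}}.$$
By (\ref{eq:ratios}) and (\ref{eq:degrees}), the sum of these quantities over $\Delta\in\mathcal B$ is at most
$$c\,\frac{Kg\,e^{2\pi\sqrt{Kg}}}{4^{g}}+\frac cg\sum_{w\geq1}\frac{Kw\,e^{2\pi\sqrt{Kw}}}{4^{w}}.$$
The series converges, so this bound tends to $0$ as $g\to\infty$. Once it is less than $1$, for large $m$ some non-zero section of $m\kappa$ satisfies all the conditions simultaneously.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
We may assume that $K$ is an integer. Write the class as
$$\frac\lambda3+\Bigl(\frac\lambda3-K(\delta_0'+\delta_0^{\ram})\Bigr)+\Bigl(\frac\lambda3-K\sum_{\Delta\in\mathcal B}w(\Delta)\,\delta_\Delta\Bigr).$$
The first summand is big. By \cite{BG} the slope of $\mm_g$ tends to zero, so $\lambda/3-K\delta_0$ is $\QQ$-effective on $\mm_g$ for large $g$. Since $\delta_0$ pulls back to $\delta_0'+\delta_0''+2\delta_0^{\ram}$, the second summand is $\QQ$-effective. So is the third, by Proposition \ref{prop:count} applied to $36K$, because $12\lambda-\kappa$ is effective.
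\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:big}]
Divide the class in Proposition \ref{prop:class} by $3i+1$. The coefficients of $-\delta_0'$ and $-\delta_0^{\ram}$ are then at most $1$. Those of $-\delta_0''$, $-\delta_{g-h}$ and $-\delta_{j:g-j}$ are at most $g$, $h$ and $j$ respectively. So the result is the class of Theorem \ref{thm:cone} for $K=1$, plus an effective boundary divisor. It is therefore big for large $g$. A big class is interior to the effective cone, whereas an exceptional divisor of a birational contraction is rigid.
\end{proof}

\subsection{Open questions}
Our proof gives no explicit genus from which Theorem \ref{thm:big} holds, and it does not decide extremality in small genus.

\begin{question}
What is the smallest $i$ for which $\dd_{2i+1}$ is not extremal?
\end{question}

\begin{question}
Theorem \ref{thm:gon} yields a new divisor on $\cR_{2i+1}$ for every $i\geq3$, namely the residual part of the locus where $\gon(\tC)\leq2i+1$. Is it irreducible?
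\end{question}

\end{document}
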